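\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newenvironment{pr}[1]{\medskip\noindent{\bf Proof of #1.\ }}{\hfill\qed\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Mo}{\mathcal M}
\newcommand{\En}{\mathcal H}

\begin{document}
\title[Critical mass for multi-step signal production]{Critical mass for fully parabolic chemotaxis systems with multi-step signal production in $\mathbb R^{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

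\begin{abstract}
We consider a fully parabolic chemotaxis system in $\R^{2k}$ whose signal is produced through $k$ consecutive diffusion equations. For $k\ge3$ no Lyapunov functional is known. Under an explicit condition on the relaxation times, we prove that all solutions of mass $M$ are global if and only if $M\le 2\,k!\,(4\pi)^k$. The condition covers the systems with unit coefficients in $\R^6$ and $\R^8$, where the thresholds are $768\pi^3$ and $12288\pi^4$, and cascades of any length with total relaxation time at most $1/4$. We also obtain the critical mass of the planar attraction-repulsion system for a range of unequal diffusivities.
\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge1$ and $n=2k$. This paper concerns the Cauchy problem for a chemotaxis system whose signal is produced in $k$ steps:
\begin{equation}\label{cascade}
\left\{
\begin{aligned}
&\pt_tu-\Delta u+\N\cdot(u\N v_1)=0,&&t>0,\ x\in\R^n,\\
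&\tau_j\pt_tv_j-\Delta v_j+\lambda_jv_j=v_{j+1},&&t>0,\ x\in\R^n,\ 1\le j<k,\\
&\tau_k\pt_tv_k-\Delta v_k+\lambda_kv_k=u,&&t>0,\ x\in\R^n,
\end{aligned}
\right.
\end{equation}
with relaxation times $\tau_j>0$ and degradation rates $\lambda_j\ge0$. Here $u$ is the density of cells, $v_1$ is the attractant, and $v_2,\dots,v_k$ are its precursors. Our aim is to find the exact value of the conserved mass $M=\|u(t)\|_1$ above which finite-time blow-up becomes possible.

When all $\lambda_j$ vanish, \eqref{cascade} is invariant under a scaling which maps $u$ to $\mu^{2k}u(\mu^2t,\mu x)$, so $n=2k$ is the mass-critical dimension. If the $\tau_j$ vanish as well, then $v_1$ is the solution of $(-\Delta)^kv_u=u$ given by
\[
v_u:=-\gamma\log|\cdot|*u,\qquad \gamma:=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}=\frac{2}{(k-1)!\,(4\pi)^k}.
\]
The critical mass of this parabolic-elliptic problem is \cite{CPS}
\[
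M_k:=\frac{2n}{\gamma}=2\,k!\,(4\pi)^k .
\]
The question is whether $M_k$ remains the threshold when the signal lags behind the cells.

For $k=1$, \eqref{cascade} is the Keller--Segel system \cite{KS} and $M_1=8\pi$. Global existence for $M<8\pi$ is due to Calvez--Corrias \cite{CC} and Mizoguchi \cite{Mi13}. The case $M=8\pi$ is treated in \cite{Mi13,Ho}, and finite-time blow-up for $M>8\pi$ in \cite{MW,Mi20}.

For $k=2$ we have $M_2=(8\pi)^2$. Fujie--Senba \cite{FS17,FS19} found a Lyapunov functional and identified this threshold in bounded domains. Hosono--Lauren\c cot \cite{HL} proved global existence in $\R^4$ for $M<(8\pi)^2$. Mao--Liu--Li \cite{MLL} recently obtained finite-time blow-up in a ball for every $M>(8\pi)^2$.

All these results rest on a Lyapunov functional. For $k\ge3$ the computation which produces it leaves an indefinite term, whatever the values of $\tau_j>0$. To our knowledge, the critical mass has not been determined for any $k\ge3$.

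A similar obstacle appears in the planar attraction-repulsion system of Luca et al.\ \cite{Luca},
\begin{equation}\label{AR}
\left\{
\begin{aligned}
&\pt_tu-\Delta u+\N\cdot\big(u\N(\chi_1v_1-\chi_2v_2)\big)=0,&&t>0,\ x\in\R^2,\\
&\tau_l\pt_tv_l-\Delta v_l+\lambda_lv_l=u,&&t>0,\ x\in\R^2,\ l=1,2,
\end{aligned}
\right.
\end{equation}
with $\chi_1>\chi_2>0$. For $\tau_1=\tau_2=1$, Nagai--Seki--Yamada \cite{NSY} proved global existence when $(\chi_1-\chi_2)M<8\pi$; see also \cite{FSu}. In bounded domains, Jin--Wang found the threshold when $\tau_2=0$ \cite{JW16}, and treated unequal diffusivities when the repulsion is sufficiently dominant \cite{JW20}. We know of no sharp threshold for unequal positive $\tau_1,\tau_2$.

To treat both problems at once, we allow $N$ parallel cascades of length $k$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pt_tu-\Delta u+\N\cdot(u\N v)=0,\qquad v:=\textstyle\sum_{l=1}^N\beta_lv_{l,1},\\
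&\tau_{l,j}\pt_tv_{l,j}-\Delta v_{l,j}+\lambda_{l,j}v_{l,j}=v_{l,j+1},\qquad v_{l,k+1}:=u,\\
&u(0)=u_0,\qquad v_{l,j}(0)=v^0_{l,j},
\end{aligned}
\right.
\end{equation}
in $\R^n$, where $1\le l\le N$, $1\le j\le k$, $\beta_l\in\R$, $\tau_{l,j}>0$ and $\lambda_{l,j}\ge0$. We always assume that
\begin{equation}\label{data}
\begin{gathered}
0\le u_0\in L^\infty(\R^n),\qquad (1+|x|)u_0\in L^1(\R^n),\\
M:=\|u_0\|_1>0,\qquad v^0_{l,j}\in W^{1,\infty}(\R^n).
\end{gathered}
\end{equation}

\begin{defn}[mild solution]
A mild solution to \eqref{sys} on $[0,T)$ consists of functions
\[
u\in C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);L^\infty),\qquad v_{l,j}\in L^\infty_{\rm loc}([0,T);W^{1,\infty})
\]
which satisfy the Duhamel formula of each equation in \eqref{sys}.
\end{defn}

\begin{prop}[local well-posedness]\label{LWP}
Under \eqref{data}, the problem \eqref{sys} has a unique mild solution on a maximal interval $[0,T)$. If $T<\infty$, then $\sup_{t<T}\|u(t)\|_\infty=\infty$. For $t>0$ the solution is classical, $u>0$, and $\|u(t)\|_1=M$. Moreover, $u\in L^2_{\rm loc}([0,T);H^1)$ and $|x|u\in L^\infty_{\rm loc}([0,T);L^1)$.
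\end{prop}

\head{Main theorems.}
Our hypothesis involves only the transfer function of the signal equations. Put
\[
\kappa(\zeta):=\sum_{l=1}^N\beta_l\prod_{j=1}^k\frac1{1+\tau_{l,j}\zeta},\qquad
a(\theta):=\frac{\operatorname{Im}\kappa(\ii\theta)}{\theta},\qquad
q(\theta):=\frac{\theta^2}{(1+\theta^2)^2}.
\]

\begin{defn}[admissible system]
The system \eqref{sys} is admissible if $\beta:=\kappa(0)>0$, $\kappa'(0)<0$, and there is a probability measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{adm}
a(\theta)\le\frac\beta2\,\bar q(\theta)\quad\text{for all }\theta>0,\qquad\text{where }\ \bar q(\theta):=\int_0^\infty q(b\theta)\,d\nu(b).
\end{equation}
\end{defn}

\begin{prop}\label{examples}
The following systems are admissible, for all degradation rates.
\begin{enumerate}
\item The cascade \eqref{cascade} with $k\le2$.
\item The cascade \eqref{cascade} with $k\in\{3,4\}$ and $\tau_1+\dots+\tau_k\le6$.
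\item The cascade \eqref{cascade} with any $k$ and $\tau_1+\dots+\tau_k\le1/4$.
\item The system \eqref{AR} with
\[
\chi_1\tau_1>\chi_2\tau_2,\qquad 2\chi_2\tau_2\log\frac{\chi_2\tau_1}{\chi_1\tau_2}\le\chi_1-\chi_2 .
\]
\end{enumerate}
Here $\beta=1$ in the first three cases and $\beta=\chi_1-\chi_2$ in the last one.
\end{prop}

\head{Existence of global solutions.}
\begin{thm}\label{GE}
Let \eqref{sys} be admissible and assume \eqref{data}. If
\[
\beta\|u_0\|_1\le M_k,
\]
then the solution exists globally in time.
\end{thm}

No symmetry is required, and the critical mass itself is included. The restriction on the relaxation times depends neither on the data nor on the distance of the mass from the threshold.

\head{Strategy of the proof of Theorem~\ref{GE}.}
We start from the key idea of Hosono--Lauren\c cot \cite{HL}, which goes back to \cite{CC} in the plane. By minimizing the chemical energy, they replace the parabolic signal by the solution of an elliptic equation, and they estimate the latter by a Brezis--Merle inequality. In our notation, the quantity to be bounded is therefore
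\[
\F(u):=\En(u)-\frac12\int_{\R^n}uv_u\,dx,\qquad \En(u):=\int_{\R^n}u\log u\,dx .
\]
Having no Lyapunov functional, we carry out this replacement after integration in time. Write the first equation as $\pt_tu+\N\cdot J=0$, and set
\begin{equation}\label{flux}
V:=\N v-\N\log u,\qquad J:=uV,\qquad \D:=\int_{\R^n}u|V|^2dx .
\end{equation}
Up to a harmless term, $\F(u(t))-\F(u_0)+\int_0^t\D\,ds$ is a quadratic form in $J$. Its symbol has the sign of $a(\omega/|\xi|^2)$, where $(\omega,\xi)$ is dual to $(t,x)$. For \eqref{cascade} with $k\le2$ we have $a\le0$, which reflects the known Lyapunov functionals. Sign conditions of this kind are classical for Volterra equations \cite{NS}. For $k\ge3$, however, $a$ is positive on an interval, so the lag can feed energy into the cells.

The main new ingredient is Proposition~\ref{action}. For every nonnegative solution of a continuity equation, it bounds the form associated with $q$ by $1.94\,(M/M_k)\int_0^t\D\,ds$. Under \eqref{adm}, the dissipation then absorbs the energy supplied by the lag. A localized Brezis--Merle inequality concludes the proof. At the critical mass we also show that the mass cannot all gather at one point, an idea used for $k=1$ in \cite{Mi13,Ho}.

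\head{Finite-time blow-up.}
\begin{thm}\label{BU}
Let \eqref{sys} be admissible and let $\beta M>M_k$. Then there are smooth, nonnegative, radially symmetric data satisfying \eqref{data}, with $\|u_0\|_1=M$, for which $T<\infty$.
\end{thm}

Thus $M_k/\beta$ is the critical mass of every admissible system. In particular, for \eqref{cascade} with all $\tau_j=1$ it is $768\pi^3$ in $\R^6$ and $12288\pi^4$ in $\R^8$. For \eqref{AR} it is $8\pi/(\chi_1-\chi_2)$ in the range of Proposition~\ref{examples}\,(4).

\head{Strategy of the proof of Theorem~\ref{BU}.}
Following Winkler \cite{Wi}, we bound $-\F$ by a sublinear power of a dissipation rate. For this we use the core of critical mass introduced by Mizoguchi--Winkler \cite{MW}, in the form given by Mao--Liu--Li \cite{MLL}. The additional difficulty is to show that $\F$ decays at all, because Proposition~\ref{action} suffices only for masses slightly above $M_k$. We apply it to the inner part of the solution, and control the outer part by radial symmetry.

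\head{Arbitrary relaxation times.}
We do not know whether Theorems~\ref{GE} and~\ref{BU} hold for every cascade. Without admissibility we obtain the following bound, whose ratio to $M_k$ tends to $1$ as $k\to\infty$.

\begin{thm}\label{alltau}
Let $k\ge3$ and let $\tau_j>0$ be arbitrary. If \eqref{data} holds and $\|u_0\|_1<(1-1/k)M_k$, then the solution to \eqref{cascade} is global.
\end{thm}

\section{Local-in-time solutions}
Multiplying $u$ and $v_{l,j}$ by $\beta$ and dividing $\beta_l$ by $\beta$, we assume in Sections~2--4 that $\beta=\sum_l\beta_l=1$. Spatial integrals are over $\R^n$ unless otherwise stated. We write $G_s$ for the heat kernel and $\Mo(f):=\int|x|f\,dx$.

\begin{pr}{Proposition~\ref{LWP}}
Solving the signal equations one after another expresses $v$ as an affine function of $u$. On a time interval of length $t_0\le1$, its linear part is bounded from $L^\infty_tL^\infty_x$ to $L^\infty_tW^{1,\infty}_x$, since $\|\N G_s\|_1=Cs^{-1/2}$. Hence the map
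\[
u\mapsto G_t*u_0-\int_0^t\N\cdot G_{t-s}*(u\N v)(s)\,ds
\]
has Lipschitz constant $O(\sqrt{t_0})$ on each ball of $C([0,t_0];L^1)\cap L^\infty(0,t_0;L^\infty)$. The contraction principle gives existence and uniqueness for a time depending only on $\|u_0\|_1$, $\|u_0\|_\infty$ and $\|v^0_{l,j}\|_{W^{1,\infty}}$. On finite time intervals the signals stay bounded in $W^{1,\infty}$ as long as $u$ is bounded, which gives the blow-up criterion.

The function $u$ solves a linear Fokker--Planck equation with bounded drift. The $L^2$ energy estimate, parabolic regularity and the maximum principle give the stated regularity and positivity. Integration gives the conservation of mass. Testing with truncations of $\langle x\rangle=(1+|x|^2)^{1/2}$ yields
\begin{equation}\label{mom0}
\int\langle x\rangle u(t)\,dx\le\int\langle x\rangle u_0\,dx+M\int_0^t(n+\|\N v\|_\infty)\,ds,
\end{equation}
which proves the last assertion.
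\end{pr}

We next compare $v$ with $v_u$. Set $u(t):=u_0$ for $t<0$. Let $\bar v_{l,j}\in W^{1,\infty}$ be the values at $t=0$ of the solution of the signal equations on $(-1,0)$, with source $u_0$ and zero data at $t=-1$. For $\sigma\in\R_+^k$ write $|\sigma|=\sum_j\sigma_j$ and $\tau_l\cdot\sigma=\sum_j\tau_{l,j}\sigma_j$. Note that
\begin{equation}\label{simplex}
\int_{\R_+^k}\phi(|\sigma|)\,d\sigma=\int_0^\infty\phi(s)\frac{s^{k-1}}{(k-1)!}\,ds .
\end{equation}
The lag of the signal is the function
\begin{equation}\label{lag}
z(t):=\sum_l\beta_l\int_{\R_+^k}G_{|\sigma|}*\big[u(t-\tau_l\cdot\sigma)-u(t)\big]\,d\sigma .
\end{equation}
The bracket is bounded, has mean zero and has a bounded first moment. The integrand is thus $O(\min\{1,|\sigma|^{-k-1/2}\})$, and the integral converges.

\begin{lem}\label{decomp}
For $0\le t<T$,
\begin{equation}\label{repr}
\N v=\sum_l\beta_l\int_{\R_+^k}\N G_{|\sigma|}*u(t-\tau_l\cdot\sigma)\,d\sigma+h=\N v_u+\N z+h,
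\end{equation}
where, with $C$ depending only on the coefficients,
\[
\|h(t)\|_\infty\le R(t):=CM+C(1+t)^{k-1}\max_{l,j}\|\N(v^0_{l,j}-\bar v_{l,j})\|_\infty .
\]
\end{lem}

\begin{pr}{Lemma~\ref{decomp}}
The solution of the signal equations with zero source and data $v^0_{l,j}-\bar v_{l,j}$ accounts for the second term of $R$. By linearity we may therefore assume that $v^0_{l,j}=\bar v_{l,j}$. Applying the Duhamel formula $k$ times from the time $-1$, we get
\[
v_{l,1}(t)=\int_{\R_+^k}\mathbf 1_{\{\tau_l\cdot\sigma<t+1\}}\,e^{-\lambda_l\cdot\sigma}\,G_{|\sigma|}*u(t-\tau_l\cdot\sigma)\,d\sigma .
\]
The weight $\mathbf 1_{\{\tau_l\cdot\sigma<t+1\}}e^{-\lambda_l\cdot\sigma}$ differs from $1$ by at most $C\min\{1,|\sigma|\}$, and $\|\N G_s*u\|_\infty\le CMs^{-k-1/2}$. By \eqref{simplex},
\[
\|h\|_\infty\le CM\int_0^\infty\min\{1,s\}s^{-3/2}ds\le CM.
\]
The second equality in \eqref{repr} follows from $\int_{\R^k_+}\N G_{|\sigma|}(x)\,d\sigma=-\gamma x/|x|^2$.
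\end{pr}

The next lemma is a small-mass regularity criterion of the type known for $k=1$ \cite{NSS}.

\begin{lem}\label{epsreg}
There is $\ep_0>0$, depending only on $k$ and $(\beta_l)$, with the following property. Let $T_1\le T$ be finite, $0<\delta\le1$, and $B=B(x_0,2\delta)$. If $\int_Bu(t)\,dx\le\ep_0$ for all $t\in[0,T_1)$, then
\[
u+|\N v|\le C\quad\text{in }(0,T_1)\times B(x_0,\delta).
\]
The constant depends only on the coefficients, $\delta$, $M$, and upper bounds for $R(T_1)$ and $\|u_0\|_{L^\infty(B)}$.

In particular, if $T<\infty$, then $\int(1+u)\log(1+u)\,dx$ is unbounded on $[0,T)$.
\end{lem}

\begin{pr}{Lemma~\ref{epsreg}}
Let $d(x):=(2\delta-|x-x_0|)_+$, fix $t_1<T_1$, and put $A:=\|d^nu\|_{L^\infty((0,t_1)\times\R^n)}<\infty$. Take $x\in B$ and write $d=d(x)$. In $B(x,d/2)$ we have $u(t')\le2^nAd^{-n}$ for all $t'\le t_1$, including negative times. Splitting the convolution at this ball gives
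\[
s^{k-1}|\N G_s*u(t')|(x)\le C\min\{\ep_0s^{-3/2},Ad^{-n}s^{(n-3)/2}\}+CMs^{-3/2}e^{-d^2/(32s)} .
\]
We integrate in $s$ and use \eqref{simplex} and \eqref{repr} to obtain
\begin{equation}\label{Lambda}
1+d|\N v|\le\Lambda:=C_0\ep_0^{1-1/n}A^{1/n}+C_1\quad\text{in }(0,t_1]\times B.
\end{equation}
Here $C_0$ depends only on $k$ and $(\beta_l)$, and $C_1=1+C_0M+2R(T_1)$.

Let $0\le\zeta\le1$ be a cut-off function supported in $B(x,d/2)$, with $\zeta(x)=1$ and $|\N^j\zeta|\le Cd^{-j}$ for $j=1,2$. Then
\[
(\pt_t-\Delta)(\zeta u)=-\N\cdot(\zeta u\N v+2u\N\zeta)+u(\Delta\zeta+\N\zeta\cdot\N v).
\]
Set $\ell=\eta d/\Lambda$ with $0<\eta\le1$. For $0<t\le t_1$, the Duhamel formula from the time $(t-\ell^2)_+$ gives
\[
u(t,x)\le\|u_0\|_{L^\infty(B)}+\ep_0\ell^{-n}+C(n)\frac A{d^n}\Big(\frac{\ell\Lambda}d+\frac{\ell^2\Lambda}{d^2}\Big).
\]
The last bracket is at most $2\eta$. Fixing $\eta$ with $4C(n)\eta\le1$, we find
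\[
A\le2^{n+1}\|u_0\|_{L^\infty(B)}+2\ep_0\eta^{-n}\Lambda^n\le C+(2C_0\ep_0/\eta)^nA .
\]
For $\ep_0=\eta/(4C_0)$ this bounds $A$ independently of $t_1$. Then \eqref{Lambda} bounds $\N v$.

Finally, if $\int(1+u)\log(1+u)\,dx$ is bounded, then $u(t)$ is uniformly integrable. One $\delta$ then works for all $x_0$, so $T<\infty$ would contradict Proposition~\ref{LWP}.
\end{pr}

\section{Existence of global solutions}
Let $0\le f\in L^1\cap L^\infty$ with $f\not\equiv0$ and $\Mo(f)<\infty$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Be} states that
\begin{equation}\label{logHLS}
\En(f)+\frac n{\|f\|_1}\iint f(x)f(y)\log|x-y|\,dx\,dy\ge-C(n,\|f\|_1).
\end{equation}
In $\F(f)$ the same double integral has the coefficient $\gamma/2=n/M_k$. We shall also use that, for $0<\eta\le1$,
\begin{equation}\label{entcomp}
0\le\int(1+f)\log(1+f)\,dx\le\En(f)+\eta\Mo(f)+2\|f\|_1+C(\eta).
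\end{equation}
Indeed, the two entropy densities differ by $\log(1+f)+f\log(1+1/f)$. The last term is at most $f(1+\eta|x|)$ where $f\ge e^{-\eta|x|}$, and at most $\sqrt f\le e^{-\eta|x|/2}$ elsewhere.

\subsection{Free energy and the lag of the signal}
\begin{lem}\label{identity}
Let $I(u):=\int|\N u|^2/u\,dx$. For $0<t<T$, both $I(u)$ and $\D$ belong to $L^1(0,t)$, and
\begin{align}
\En(u(t))+\int_0^tI(u)\,ds&=\En(u_0)+\int_0^t\!\!\int\N u\cdot\N v\,dx\,ds,\label{entid}\\
\F(u(t))+\int_0^t\D\,ds&=\F(u_0)+\int_0^t\!\!\int J\cdot(\N z+h)\,dx\,ds.\label{Fid}
\end{align}
Moreover,
\begin{equation}\label{mom}
\|J\|_1\le\sqrt{M\D},\qquad \Mo(u(t))\le\Mo(u_0)+\Big(Mt\int_0^t\D\,ds\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{pr}{Lemma~\ref{identity}}
Put $\En_\ep(u):=\int(u+\ep)\log(1+u/\ep)\,dx+M\log\ep$, which tends to $\En(u)$ as $\ep\to0$. Since $u\in L^2(0,t;H^1)$ and $\pt_tu\in L^2(0,t;H^{-1})$,
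\[
\frac d{dt}\En_\ep(u)+\int\frac{|\N u|^2}{u+\ep}dx=\int\frac{u\,\N u\cdot\N v}{u+\ep}dx\le\frac12\int\frac{|\N u|^2}{u+\ep}dx+\frac M2\|\N v\|_\infty^2 .
\]
Letting $\ep\to0$ shows first that $I(u)$, and hence $\D$, is integrable, and then gives \eqref{entid}. Next,
\[
\frac12\int uv_u\,dx\,\Big|_0^t=\int_0^t\!\!\int J\cdot\N v_u\,dx\,ds .
\]
This holds for the Lipschitz kernel $-\frac\gamma2\log(\ep+|x|^2)$, and passes to the limit by dominated convergence. We subtract it from \eqref{entid}, which reads $\En(u)|_0^t=\int_0^t\int J\cdot\N\log u$. Since $\N(\log u-v_u)=-V+\N z+h$ by \eqref{repr}, we obtain \eqref{Fid}. The bounds \eqref{mom} follow from the Cauchy--Schwarz inequality and the continuity equation.
\end{pr}

A hat denotes the Fourier transform in $x$, and a tilde the transform in time and space, both without normalizing factors. For $J\in L^2(0,t;L^1)$ put $f:=-\mathbf 1_{(0,t)}\N\cdot J$. For an even function $w$ define
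\[
\Q_t[w;J]:=\frac1{(2\pi)^{n+1}}\iint_{\R\times\R^n}w\Big(\frac\omega{|\xi|^2}\Big)\frac{|\tilde f(\omega,\xi)|^2}{|\xi|^{n+2}}\,d\omega\,d\xi .
\]
Plancherel's theorem and the bound $|\tilde f|^2\le t\int_0^t|\hat f|^2ds$ give
\begin{equation}\label{twobounds}
\int_\R\frac{|\tilde f(\omega,\xi)|^2}{1+\omega^2/|\xi|^4}\,d\omega\le2\pi\min\{1,t|\xi|^2\}\int_0^t|\hat f(s,\xi)|^2ds .
\end{equation}
Besides $a$, we need the even function $p(\theta):=|\kappa(\ii\theta)-1|^2/\theta^2$. Both extend continuously to $\theta=0$, and
\begin{equation}\label{decay}
a(0)=\kappa'(0),\qquad |a(\theta)|+p(\theta)\le\frac C{1+\theta^2}.
\end{equation}

\begin{lem}\label{fourier}
For the flux $J$ in \eqref{flux} and $0<t<T$,
\[
\int_0^t\!\!\int J\cdot\N z\,dx\,ds=\Q_t[a;J],\qquad \int_0^t\big\||\N|^{k+1}z\big\|_2^2\,ds\le\Q_t[p;J]<\infty .
\]
\end{lem}

\begin{pr}{Lemma~\ref{fourier}}
Replace $u(s)$ by $u(t)$ for $s>t$. This does not change $z$ on $(0,t)$, and now $\pt_su=f$ on all of $\R$. For $\xi\ne0$, the transform in time of $\hat u(\cdot-c,\xi)-\hat u(\cdot,\xi)$ is $(e^{-\ii\omega c}-1)\tilde f/(\ii\omega)$. With $\theta=\omega/|\xi|^2$ we also have
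\[
\sum_l\beta_l\int_{\R_+^k}e^{-|\sigma||\xi|^2-\ii\omega\tau_l\cdot\sigma}d\sigma=|\xi|^{-n}\kappa(\ii\theta).
\]
Hence \eqref{lag} yields
\begin{equation}\label{ztilde}
\tilde z=\frac{\kappa(\ii\theta)-1}{\ii\theta}\,\frac{\tilde f}{|\xi|^{n+2}} .
\end{equation}
Since $u$ is bounded, $J\in L^2(0,t;L^1\cap L^2)$. The function $g(\xi):=\int_0^t|\hat J|^2ds$ is therefore bounded and integrable. By \eqref{twobounds}--\eqref{ztilde}, the forms $\Q_t[|a|;J]$ and $\Q_t[p;J]$ and the integral $\int_0^t\int|\hat f||\hat z|\,d\xi\,ds$ are all at most
\[
C\int|\xi|^{-n}\min\{1,\sqrt t\,|\xi|\}\,g(\xi)\,d\xi<\infty .
\]
We may thus apply Parseval's formula in $x$ and then in time:
\[
\int_0^t\!\!\int J\cdot\N z\,dx\,ds=\frac{1}{(2\pi)^{n+1}}\operatorname{Re}\iint\overline{\tilde f}\,\tilde z\,d\omega\,d\xi=\Q_t[a;J].
\]
Likewise, \eqref{ztilde} shows that $\Q_t[p;J]=\int_\R\||\N|^{k+1}z\|_2^2\,ds$.
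\end{pr}

\subsection{An inequality for the continuity equation}
The result of this subsection does not use \eqref{sys}.

\begin{prop}\label{action}
Let $(\varrho(s))_{0\le s\le t}$ be a narrowly continuous family of nonnegative densities of mass $m$ on $\R^n$. Suppose that $\pt_s\varrho+\N\cdot(\varrho V)=0$ in the sense of distributions, for a Borel field $V$ with $\int_0^t\int\varrho|V|^2<\infty$. Then, for every probability measure $\nu$ in the definition of $\bar q$,
\[
\Q_t[\bar q;\varrho V]\le1.94\,\frac m{M_k}\int_0^t\!\!\int\varrho|V|^2dx\,ds .
\]
\end{prop}

We first treat a single path on the line. If $g:\R\to\mathbb C$ is absolutely continuous and $\dot g\in L^2$ has compact support, put
\[
S_\mu(g):=\frac1{2\pi}\int_\R q\Big(\frac\omega\mu\Big)\Big|\int_\R e^{-\ii\omega t}\dot g(t)\,dt\Big|^2d\omega,\qquad\mu>0 .
\]

\begin{lem}\label{path}
Let $x:\R\to\R$ be absolutely continuous, with $\dot x\in L^2$ of compact support. For every $b>0$,
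\[
\int_0^\infty S_{\rho^2/b}\big(e^{-\ii\rho x}\big)\frac{d\rho}{\rho^3}\le0.97\,\|\dot x\|_2^2 .
\]
\end{lem}

\begin{pr}{Lemma~\ref{path}}
Substituting $\rho=\sqrt b\,\rho'$ and replacing $x$ by $\sqrt b\,x$, we may take $b=1$. By truncation of $\dot x$ and Fatou's lemma, we may also assume that $\dot x$ is bounded. We compare $e^{-\ii\rho x}$ with its linearization. Since $\int_0^\infty q(\omega/\rho^2)\,d\rho/\rho=1/4$ for $\omega\neq0$,
\begin{equation}\label{linear}
\int_0^\infty S_{\rho^2}(\rho x)\frac{d\rho}{\rho^3}=\frac14\|\dot x\|_2^2 .
\end{equation}
The elementary identity $4\theta^2q(\theta)=\int_0^\infty(3-s)e^{-s}|1-e^{-\ii\theta s}|^2ds$ and Plancherel's theorem give
\[
S_\mu(g)=\frac{\mu^3}4\int_0^\infty(3-\mu s)e^{-\mu s}\,\|g-g(\cdot-s)\|_2^2\,ds .
\]
Let $\delta(t,s):=|x(t)-x(t-s)|$ and $E(y):=y^2-|1-e^{-\ii y}|^2=y^2-2+2\cos y$. With the substitution $r=\rho\sqrt s$ we obtain
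\begin{equation}\label{nonlinear}
\int_0^\infty\big[S_{\rho^2}(e^{-\ii\rho x})-S_{\rho^2}(\rho x)\big]\frac{d\rho}{\rho^3}=\int_0^\infty\!\!\int_\R\Theta\Big(\frac{\delta(t,s)}{\sqrt s}\Big)dt\,\frac{ds}{s^2},
\end{equation}
where
\[
\Theta(y):=\frac14\int_0^\infty r^3(r^2-3)e^{-r^2}E(ry)\,dr .
\]
To justify Fubini's theorem, note that $0\le E(y)\le\min\{y^2,y^4\}$. For $s\le1$ use $\int\delta^4dt\le s^4\|\dot x\|_4^4$, and for $s\ge1$ use $\int\delta^2dt\le s\|\dot x\|_1^2$.

The right-hand side of \eqref{nonlinear} is akin to the functionals studied in \cite{BSVY}. To get an explicit constant we construct a convex majorant of $\Theta$. We have $\Theta(0)=0$ and
\[
\Theta'(y)=\frac12\int_0^\infty r^4(r^2-3)e^{-r^2}\big(ry-\sin(ry)\big)\,dr .
\]
For $y\ge0$, the bounds $0\le ry-\sin(ry)\le(ry)^3/6$ and $e^3>20$ give
\[
\Theta'(y)\le\frac{y^3}{24}\int_3^\infty s^3(s-3)e^{-s}ds=\frac{159}{24e^3}\,y^3\le\frac{y^3}3 .
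\]
On the other hand, $\int_0^\infty r^5(r^2-3)e^{-r^2}dr=0$, so only the sine contributes to $\Theta'$. By the Cauchy--Schwarz inequality,
\[
\Theta'(y)\le\frac14\int_0^\infty s^{3/2}|s-3|e^{-s}ds\le\frac14\Gamma\Big(\frac52\Big)\sqrt{\frac{11}4}=\frac{3\sqrt{11\pi}}{32}<\frac9{16}<\frac13\Big(\frac65\Big)^3 .
\]
Thus $\Theta\le\Phi$ on $[0,\infty)$, where $\Phi(0)=0$ and $\Phi'(y)=\frac13\min\{y,6/5\}^3$.

The function $\Phi$ is increasing and convex, and $\delta(t,s)/\sqrt s$ is at most the mean of $\sqrt s\,|\dot x|$ over $(t-s,t)$. By Jensen's inequality, \eqref{nonlinear} is at most
\[
\int_\R\int_0^\infty\Phi\big(\sqrt s\,|\dot x(t)|\big)\frac{ds}{s^2}\,dt=\|\dot x\|_2^2\int_0^\infty\frac{\Phi'(y)}{y^2}\,dy=\frac12\Big(\frac65\Big)^2\|\dot x\|_2^2 .
\]
Adding \eqref{linear} gives the constant $0.72+0.25=0.97$.
\end{pr}

\begin{pr}{Proposition~\ref{action}}
By Tonelli's theorem it suffices to treat $\bar q=q(b\,\cdot)$. We use the superposition principle \cite[Theorem~8.2.1]{AGS}. Under our hypotheses it provides a nonnegative measure $\Pi$ of mass $m$ on $C([0,t];\R^n)$, concentrated on absolutely continuous solutions of $\dot X=V(s,X)$, whose image under $X\mapsto X(s)$ is $\varrho(s)\,dx$ for every $s$. Extend each path by constants outside $[0,t]$. Then
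\[
\int\|\dot X\|_2^2\,d\Pi=\int_0^t\!\!\int\varrho|V|^2dx\,ds,\qquad \hat f(s,\xi)=\int\pt_s\big(e^{-\ii\xi\cdot X(s)}\big)\,d\Pi .
\]
We apply the Cauchy--Schwarz inequality with respect to $\Pi$, write $\xi=\rho\,\mathbf e$ with $\mathbf e\in\mathbb S^{n-1}$, and use Lemma~\ref{path} with $x=\mathbf e\cdot X$:
\begin{align*}
\Q_t[q(b\,\cdot);\varrho V]&\le\frac m{(2\pi)^n}\int\!\!\int_{\mathbb S^{n-1}}\int_0^\infty S_{\rho^2/b}\big(e^{-\ii\rho\,\mathbf e\cdot X}\big)\frac{d\rho}{\rho^3}\,d\mathbf e\,d\Pi\\
&\le\frac{0.97\,m}{(2\pi)^n}\int\!\!\int_{\mathbb S^{n-1}}\|\mathbf e\cdot\dot X\|_2^2\,d\mathbf e\,d\Pi=0.97\,\frac{\gamma m}n\int\|\dot X\|_2^2\,d\Pi .
\end{align*}
Since $\gamma/n=2/M_k$, this is the assertion.
\end{pr}

\subsection{Application of the free energy inequality}
The following lemma is a localized form of the argument of Brezis--Merle \cite{BM}, combined with Young's inequality as in \cite{HL}.

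\begin{lem}\label{BMlem}
Let $0\le f\in L^1\cap L^\infty$ with $\Mo(f)<\infty$. Suppose that $\int_{B(x,\delta)}f\le M'$ for all $x$, where $0<\delta\le1$ and $0<M'<M_k$. Then, for $M'/M_k<\vartheta<1$,
\[
\frac12\int fv_f\,dx\le\vartheta\int(1+f)\log(1+f)\,dx+C(\|f\|_1,M',\delta,\vartheta).
\]
\end{lem}

\begin{pr}{Lemma~\ref{BMlem}}
Put $W:=\gamma\log_+(\delta/|\cdot|)*f$, so that $v_f\le W+\gamma\|f\|_1\log(1/\delta)$. Let $\alpha:=\gamma M'/(2\vartheta)$, which is less than $n$. The measure $f\mathbf 1_{B(x,\delta)}dy/M'$ has mass at most one. Jensen's inequality for the convex function $e^s-1$, which vanishes at $0$, gives
\[
e^{W(x)/(2\vartheta)}-1\le\frac1{M'}\int_{B(x,\delta)}\Big(\frac\delta{|x-y|}\Big)^\alpha f(y)\,dy .
\]
The integral of the right-hand side over $x\in\R^n$ is at most $C\|f\|_1$. It remains to use $rs\le(1+r)\log(1+r)+e^s-1$ with $r=f$ and $s=W/(2\vartheta)$.
\end{pr}

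\begin{pr}{Theorem~\ref{GE}}
Suppose that $T<\infty$. Constants may depend on $T$ and on the data.

\smallskip\noindent\emph{Step 1: finite dissipation.}
Let $y(t):=\int_0^t\D\,ds$. By \eqref{adm}, Proposition~\ref{action} and $M\le M_k$, we have $\Q_t[a;J]\le0.97\,y(t)$. Lemmas~\ref{decomp}, \ref{identity} and~\ref{fourier} then give
\[
\F(u(t))+0.03\,y(t)\le C+C\sqrt{y(t)} .
\]
The functional $\F$ is the sum of $M/M_k$ times the left-hand side of \eqref{logHLS} and of $(1-M/M_k)\En$. Hence $\F(u(t))\ge-C-C\sqrt{y(t)}$, by \eqref{entcomp} and \eqref{mom}. It follows that
\begin{equation}\label{apriori}
\int_0^T\D\,ds<\infty,\qquad \F(u(t))\le C,\qquad\Mo(u(t))\le C .
\end{equation}
In particular, the family $u(t)$ is tight and $J\in L^1((0,T)\times\R^n)$. So $u(t)$ converges narrowly, as $t\to T$, to a measure $u_T$ of mass $M$.

\smallskip\noindent\emph{Step 2: $u_T$ is not a Dirac mass.}
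Suppose that $u_T$ is concentrated at $x_*$, and choose $x_0\ne x_*$ in the support of $u_0$. The mass of $u(t)$ in $B(x_0,|x_0-x_*|/2)$ tends to zero as $t\to T$, and $u$ is bounded away from the time $T$. Thus, for some $\delta<|x_0-x_*|/4$, Lemma~\ref{epsreg} applies with $T_1=T$ and bounds $\N v$ in $(0,T)\times B(x_0,\delta)$. For $P:=(\delta^2-|x-x_0|^2)_+$ we obtain
\[
\Delta(P^3)+\N v\cdot\N(P^3)\ge24\delta^2P-CP^2\ge-C'P^3 .
\]
Therefore $\int P^3du_T\ge e^{-C'T}\int P^3u_0\,dx>0$. This contradicts $P(x_*)=0$.

\smallskip\noindent\emph{Step 3: the entropy bound.}
By Step~2 there is $M'\in(0,M_k)$ strictly larger than every atom of $u_T$. We claim that, for some $\delta\in(0,1]$,
\[
\int_{B(x,\delta)}u(t)\,dy\le M'\qquad\text{for all }x\in\R^n,\ t\in[0,T).
\]
Otherwise $u(t_j)$ has mass larger than $M'$ in $B(x_j,1/j)$ for some $t_j$ and $x_j$. Then $t_j\to T$, and $(x_j)$ is bounded by \eqref{apriori}. A limit point of $(x_j)$ would carry an atom of $u_T$ of mass at least $M'$, which is impossible.

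Lemma~\ref{BMlem}, \eqref{entcomp} and \eqref{apriori} now give
\[
(1-\vartheta)\int(1+u)\log(1+u)\,dx\le\F(u)+C\le C\quad\text{on }[0,T).
\]
This contradicts Lemma~\ref{epsreg}.
\end{pr}

\section{Finite-time blow-up}
Fix $M>M_k$ and choose
\[
M_k<M_*<M'<\min\{M,\,1.01M_k\}.
\]
Let $\phi\in C_c^\infty(\{|x|<1\})$ and $\psi\in C_c^\infty(\{2<|x|<3\})$ be nonnegative and radial, with masses $M_*$ and $M-M_*$. For $\mu\ge2$ we take
\[
u_0(x):=\mu^n\phi(\mu x)+\psi(x),\qquad v^0_{l,j}:=\bar v_{l,j}.
\]
These data are smooth, nonnegative and radial. The solution is radial by uniqueness, and $\|h\|_\infty\le CM$ by Lemma~\ref{decomp}. In this section all constants are independent of $\mu$. We have $\Mo(u_0)\le3M$ and, as $\mu\to\infty$,
\begin{equation}\label{lowenergy}
\F(u_0)=nM_*\Big(1-\frac{M_*}{M_k}\Big)\log\mu+O(1)\longrightarrow-\infty .
\end{equation}
We write $m(t,r):=\int_{|x|<r}u(t)\,dx$ and
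\[
\D_0(u):=\int u\,|\N(\log u-v_u)|^2dx .
\]

\subsection{Decay of the free energy}
\begin{prop}\label{radialdecay}
There are $c,C>0$ and $t_*\in(0,1]$ such that
\[
\F(u(t))+c\int_0^t\big(\D+\D_0(u)\big)ds\le\F(u_0)+C,\qquad 0<t<\min\{T,t_*\}.
\]
\end{prop}

\begin{pr}{Proposition~\ref{radialdecay}}
\emph{Step 1: a strict form of admissibility.}
Since $a(0)<0$, there is $\theta_0>0$ with $a\le a(0)/2$ on $[0,\theta_0]$. The function $\theta^2\bar q(\theta)$ is positive and increasing on $(0,\infty)$, so \eqref{decay} gives $p\le C\bar q$ on $[\theta_0,\infty)$. Hence, for some $\ep>0$,
\begin{equation}\label{strict}
w:=(a+\ep p)_+\le\min\Big\{0.505\,\bar q,\ \frac C{1+\theta^2}\Big\}.
\end{equation}
Lemmas~\ref{identity} and~\ref{fourier} give, for $t<\min\{T,1\}$,
\begin{equation}\label{prefree}
\begin{aligned}
\F(u(t))&+\int_0^t\Big(\D+\ep\big\||\N|^{k+1}z\big\|_2^2\Big)ds\\
&\le\F(u_0)+\Q_t[w;J]+C\Big(\int_0^t\D\,ds\Big)^{1/2}.
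\end{aligned}
\end{equation}

\noindent\emph{Step 2: the mass in the unit ball.}
Let $1\le|x_0|\le2$ and $\delta\le1/4$. The ball $B(x_0,2\delta)$ has at least $c/\delta$ disjoint rotated copies, so it carries mass at most $CM\delta$. Also, $u_0=\psi$ in this ball. Taking $\delta$ small in Lemma~\ref{epsreg}, we get $|\N v|\le C$ for $1\le|x|\le2$ and $t<\min\{T,1\}$. Test the first equation with a cut-off function equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $t_*$ small, this gives
\begin{equation}\label{innermass}
m(t,1)\le M_*+Ct\le M',\qquad t<\min\{T,t_*\}.
\end{equation}

\noindent\emph{Step 3: the inner part.}
Set $u_1:=u\,\mathbf 1_{\{m(t,|x|)\le M'\}}$, $J_1:=u_1V$ and $J_2:=J-J_1$. Integrating the continuity equation over balls shows that $(\pt_t+V\cdot\N)\,m(t,|x|)=0$. Hence $u\,\chi(m)$ solves the continuity equation with velocity $V$ for every smooth $\chi$, and so does $u_1$ by dominated convergence. The cumulative mass of $u_1$ is $\min\{m,M'\}$, so $u_1$ is narrowly continuous and has mass $M'$. By \eqref{strict} and Proposition~\ref{action},
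\[
\Q_t[w;J_1]\le0.505\cdot1.94\cdot1.01\int_0^t\D\,ds\le0.99\int_0^t\D\,ds .
\]

\noindent\emph{Step 4: the outer part.}
Let $\mathsf j(y)$ be the mean of $\mathbf e_1\sin(y\mathbf e_1)$ over $\mathbf e\in\mathbb S^{n-1}$, where $\mathbf e_1$ is the first coordinate. It is a multiple of $y^{1-k}$ times the Bessel function of order $k$, whence
\begin{equation}\label{bessel}
|\mathsf j(y)|\le C\min\{y,y^{-1/2}\},\qquad y>0 .
\end{equation}
The field $J_2$ is radial, and it vanishes in $B(0,1)$ by \eqref{innermass}. Therefore
\[
|\xi\cdot\hat J_2(s,\xi)|\le|\xi|\int|J_2(s,x)|\,\big|\mathsf j(|\xi||x|)\big|\,dx\le C|\xi|^{1/2}\sqrt{\D(s)} .
\]
By \eqref{strict} and \eqref{twobounds},
\[
\Q_t[w;J_2]\le C\int_0^\infty\min\{1,t\rho^2\}\frac{d\rho}{\rho^2}\int_0^t\D\,ds\le C\sqrt t\int_0^t\D\,ds .
\]
Since $w\ge0$, the square root of $\Q_t[w;\cdot\,]$ is a seminorm. After reducing $t_*$, we conclude that $\Q_t[w;J]\le0.995\int_0^t\D\,ds$.

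\smallskip\noindent\emph{Step 5: conclusion.}
The function $z$ is radial, and Fourier inversion gives $\pt_rz=-\gamma\int_0^\infty\rho^n\hat z(\rho)\,\mathsf j(\rho r)\,d\rho$. By the Cauchy--Schwarz inequality and \eqref{bessel},
\[
\|\N z\|_\infty^2\le\gamma^2\int_0^\infty\rho^{2n+1}|\hat z|^2d\rho\int_0^\infty\mathsf j(y)^2\frac{dy}y\le C\big\||\N|^{k+1}z\big\|_2^2 .
\]
It follows from \eqref{repr} that
\[
\D_0(u)\le3\D+3M\big(\|\N z\|_\infty^2+\|h\|_\infty^2\big)\le C\Big(1+\D+\big\||\N|^{k+1}z\big\|_2^2\Big).
\]
We insert this bound and Step~4 into \eqref{prefree}, and absorb the last term there by Young's inequality.
\end{pr}

\subsection{A lower bound for the free energy}
The next lemma adapts the critical core argument of \cite{MW,MLL} to the logarithmic kernel in $\R^n$.

\begin{lem}\label{lower}
For almost every $t\in(0,T)$,
\[
-\F(u)\le C\Big(1+\Mo(u)+\sqrt{\D_0(u)}\Big).
\]
\end{lem}

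\begin{pr}{Lemma~\ref{lower}}
Fix $t$ with $I(u(t))<\infty$, so that $\N u\in L^1$, and omit it from the notation. Let $\Psi(x):=x\min\{1,r/|x|\}$ be the projection onto the closed ball of radius $r$. Integration by parts and symmetrization give
\begin{align*}
\int u\,\Psi\cdot\N(\log u-v_u)\,dx={}&-\int u\,\N\cdot\Psi\,dx\\
&+\frac n{M_k}\iint u(x)u(y)\frac{(\Psi(x)-\Psi(y))\cdot(x-y)}{|x-y|^2}\,dx\,dy .
\end{align*}
The last quotient is nonnegative because $\Psi$ is monotone, and it equals $1$ when $|x|,|y|<r$. Moreover, $\N\cdot\Psi$ equals $n$ inside the ball and $(n-1)r/|x|$ outside. Hence
\[
\frac{n\,m(r)}{M_k}\big(m(r)-M_k\big)\le(n-1)\int_{|x|>r}\frac r{|x|}\,u\,dx+r\sqrt{M\D_0(u)} .
\]
Where $m(r)\ge M_k$, the left-hand side is at least $n(m(r)-M_k)$. Integrating against $dr/r$, we get
\begin{equation}\label{excess}
\int_0^1\big(m(r)-M_k\big)_+\frac{dr}r\le M+\sqrt{M\D_0(u)} .
\end{equation}

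Let $u^{\rm in}$ be the restriction of $u$ to the centered ball of mass $M_k$, and let $u^{\rm out}:=u-u^{\rm in}$. Then
\[
\F(u)=\F(u^{\rm in})+\En(u^{\rm out})+\gamma\iint u^{\rm out}(x)\big(u^{\rm in}+\tfrac12u^{\rm out}\big)(y)\log|x-y|\,dx\,dy .
\]
By \eqref{logHLS} and \eqref{entcomp}, the first two terms sum to at least $-C-\Mo(u)$. Since $\log|\cdot|$ is subharmonic, the mean of $\log|x-y|$ over any sphere $\{|y|=r\}$ is at least $\log|x|$. The last term is therefore at least
\[
-\gamma M\int u^{\rm out}\log_+\frac1{|x|}\,dx=-\gamma M\int_0^1\big(m(r)-M_k\big)_+\frac{dr}r ,
\]
and \eqref{excess} completes the proof.
\end{pr}

\begin{pr}{Theorem~\ref{BU}}
Let $y(t):=\int_0^t(\D+\D_0(u))\,ds$ for $t<\min\{T,t_*\}$. Proposition~\ref{radialdecay}, Lemma~\ref{lower} and \eqref{mom} give, almost everywhere,
\[
cy-\F(u_0)\le C\big(1+\sqrt y+\sqrt{y'}\big)\le\frac c2\,y+C_2+C_2\sqrt{y'} .
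\]
Set $L_\mu:=2(-\F(u_0)-C_2)/c$, which tends to infinity with $\mu$ by \eqref{lowenergy}. When $L_\mu>0$ we have $(y+L_\mu)^2\le C_3\,y'$, and integration yields $\min\{T,t_*\}\le C_3/L_\mu$. For large $\mu$ the right-hand side is less than $t_*$, so $T\le C_3/L_\mu<\infty$.
\end{pr}

\section{Conditions on the relaxation times}
\subsection{Admissible systems}
In all four cases of Proposition~\ref{examples} we have $\kappa(0)>0>\kappa'(0)$, so only \eqref{adm} has to be checked.

\begin{pr}{Proposition~\ref{examples}}
For the cascade \eqref{cascade},
\[
\operatorname{Im}\kappa(\ii\theta)=-|\kappa(\ii\theta)|\sin\Big(\sum_j\arctan(\tau_j\theta)\Big),\qquad|\kappa(\ii\theta)|\le1 .
\]

(1) If $k\le2$, the angle lies in $(0,\pi)$, so $a\le0$.

(2) Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $\tau_1,\dots,\tau_4$, with $\tau_4:=0$ if $k=3$. With $y:=e_3\theta^2/e_1$,
\[
a(\theta)=\frac{e_1(y-1)}{\prod_j(1+\tau_j^2\theta^2)} .
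\]
Maclaurin's inequalities give $e_1^3\ge16e_3$ and $e_1e_2\ge6e_3$. Expanding the product and applying the Cauchy--Schwarz inequality to each coefficient, we find
\[
\prod_j(1+\tau_j^2\theta^2)\ge\frac{e_1^2}4\theta^2+\frac{e_2^2}6\theta^4+\frac{e_3^2}4\theta^6\ge4y+6y^2+4y^3\ge3y(1+y)^2 .
\]
Since $y-1\le y^2/4$, it follows that $a(\theta)\le\frac{e_1}{12}\,q(b\theta)$ with $b=\sqrt{e_3/e_1}$. For $e_1\le6$ this is \eqref{adm}, with $\nu$ the Dirac mass at $b$.

(3) Let $S:=\sum_j\tau_j\le1/4$, and let $\nu$ be uniform on $(0,b_0)$ with $b_0:=\sqrt3\,S/\pi$. If $S\theta\le\pi$, then $a(\theta)\le0$. If $S\theta>\pi$, then
\[
\bar q(\theta)\ge\frac1{b_0\theta}\int_0^{\sqrt3}q(s)\,ds=\frac\pi{\sqrt3\,S\theta}\Big(\frac\pi6-\frac{\sqrt3}8\Big)\ge\frac1{2S\theta}\ge\frac2\theta\ge2a(\theta).
\]

(4) Let $b_*^2:=\chi_2\tau_1\tau_2/\chi_1$. Since $\chi_1\tau_1>\chi_2\tau_2$,
\begin{align*}
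a(\theta)&=\frac{\chi_2\tau_2}{1+\tau_2^2\theta^2}-\frac{\chi_1\tau_1}{1+\tau_1^2\theta^2}\\
&\le\frac{\chi_2\tau_2}{1+\tau_2^2\theta^2}-\frac{\chi_2\tau_2}{1+b_*^2\theta^2}=2\chi_2\tau_2\int_{\tau_2}^{b_*}q(b\theta)\frac{db}b .
\end{align*}
If $b_*\le\tau_2$, then $a\le0$. Otherwise take $\nu$ proportional to $db/b$ on $(\tau_2,b_*)$. Then $a\le\chi_2\tau_2\log\big(\chi_2\tau_1/(\chi_1\tau_2)\big)\,\bar q$, which gives \eqref{adm}.
\end{pr}

\subsection{Arbitrary relaxation times}
Here we compare the parabolic and elliptic signals in the entropy identity, in the spirit of \cite[Section~4]{HL}.

\begin{pr}{Theorem~\ref{alltau}}
Suppose that $T<\infty$, and fix $t<T$. Constants may depend on $T$ but not on $t$. On $(0,t)$ write $v_1=v^{\rm h}+v^{\rm s}$, where $v^{\rm s}$ is generated by the source $u\mathbf 1_{(0,t)}$ with zero data. Then $\|\N v^{\rm h}\|_\infty\le C$.

The map from the source to $v^{\rm s}$ has the symbol $\prod_j(|\xi|^2+\lambda_j+\ii\tau_j\omega)^{-1}$, of modulus at most $|\xi|^{-n}$. Since $|\xi|^{2-n}$ is the transform of $\gamma(n-2)|x|^{-2}$, Parseval's formula gives
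\[
\int_0^t\!\!\int\N u\cdot\N v^{\rm s}dx\,ds\le\gamma(n-2)\int_0^tK\,ds,\qquad K:=\iint\frac{u(x)u(y)}{|x-y|^2}\,dx\,dy .
\]
We argue as in the proof of Hardy's inequality, using $\int\N u\,dx=0$:
\begin{align*}
(n-2)K&=-\frac12\iint u(x)u(y)\frac{x-y}{|x-y|^2}\cdot\big(\N\log u(x)-\N\log u(y)\big)\,dx\,dy\\
&\le\frac12\sqrt K\sqrt{2MI(u)} .
\end{align*}
Thus $\gamma(n-2)K\le\frac k{k-1}\frac M{M_k}I(u)$, and this coefficient is less than $1$. By \eqref{entid} and Young's inequality, there is $c>0$ such that
\begin{equation}\label{entbound}
\En(u(t))+c\int_0^tI(u)\,ds\le C .
\end{equation}

Next, Sobolev's inequality gives
\[
\|\N G_s*u\|_\infty\le Cs^{1/2-k}\|u\|_{n/(n-2)}\le Cs^{1/2-k}I(u).
\]
The iterated Duhamel formula and \eqref{simplex} then yield $\int_0^t\|\N v^{\rm s}\|_\infty ds\le C\int_0^tI(u)\,ds$. By \eqref{mom0}, $\Mo(u(t))\le C+C\int_0^tI(u)\,ds$. Choosing $\eta$ small in \eqref{entcomp} and using \eqref{entbound}, we see that $\int(1+u)\log(1+u)\,dx$ is bounded on $[0,T)$. This contradicts Lemma~\ref{epsreg}.
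\end{pr}

\end{document}
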